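\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{EXPANDING BRANES: OPTIMAL BOUNDS FOR THE KALUZA-KLEIN TOWER AND FOR THE PRODUCTION OF PARTICLES}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kaluza-Klein masses of a scalar field between two de Sitter branes with Hubble constant $H$ are studied. For an empty $AdS_5$ bulk we express every mass through the fine-tuned spectrum, with an explicit error of order $H^4$ that is uniform in the level number. This corrects the statement of Brevik, Wold Lund and Ru{\o} that no real masses exist for small $H$. We then admit any bulk matter obeying the null energy condition, and find the optimal lower bound on every level of the Neumann tower, which includes the graviton tower, for every conformal width of the bulk. At most one excited level lies below $3H/2$. It can do so only if both branes have tensions below a negative critical value, which we determine exactly. Finally, for a mode of fixed mass above $3H/2$, we obtain the optimal bound on the number of particles created by a de Sitter stage of arbitrary duration.
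\end{abstract}

\section{INTRODUCTION}

Let two three-branes occupy the fixed points $y=0$ and $y=R$ of a $Z_2$ orbifold, as in the Randall-Sundrum model \cite{rs}, but without fine-tuning. We take a solution of the Einstein equations $G_{AB}+\Lambda g_{AB}=\kappa^2T_{AB}$ of the form
\begin{equation}
ds^2=A^2(y)\left(-dt^2+e^{2Ht}\delta_{ik}dx^idx^k\right)+dy^2 . \label{metric}
\end{equation}
Here $H>0$, and $A$ is a positive $C^2$ function on $[0,R]$ with $A(0)=1$. The effective cosmological constants of the branes are $\lambda_0=H^2$ and $\lambda_R=H^2/A^2(R)$. We measure the total tensions $\tau_0,\tau_R$ in Hubble units, so that the junction conditions read
\begin{equation}
s_0\equiv\frac{\kappa^2\tau_0}{6\sqrt{\lambda_0}}=-\frac{A_y(0)}{H},\qquad
s_R\equiv\frac{\kappa^2\tau_R}{6\sqrt{\lambda_R}}=\frac{A_y(R)}{H}. \label{junction}
\end{equation}

The Kaluza-Klein (KK) masses $m_n$ of a test scalar field with bulk mass $M$ follow from
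\begin{equation}
-A^{-2}\,\partial_y(A^4\partial_yf_n)+M^2A^2f_n=m_n^2f_n . \label{kk}
\end{equation}
Odd modes vanish on both branes and are numbered $n=1,2,\dots$. Even modes obey $\partial_yf_n=b\mu f_n$ on both branes, $b\mu$ being a boundary mass, and are numbered $n=0,1,\dots$. For $M=b=0$ the even problem is also that of the graviton \cite{fk}.

We introduce the conformal coordinate $x$, the conformal width $L$ and the slope $w$ by
\begin{equation}
dx=\frac{H\,dy}{A},\qquad L=H\int_0^R\frac{dy}{A},\qquad w=-\frac{A_y}{H}=-(\ln A)', \label{conf}
\end{equation}
where a prime means $d/dx$. With $\psi=A^{3/2}f$, Eq.~(\ref{kk}) becomes
\begin{equation}
-\psi''+\left(\frac94w^2-\frac32w'+\frac{M^2A^2}{H^2}\right)\psi=\frac{m^2}{H^2}\,\psi . \label{schr}
\end{equation}

Brevik, Wold Lund and Ru{\o} \cite{blr} solved this equation in Legendre functions for an empty $AdS_5$ bulk. They concluded that there are no real masses when $\lambda_0$ and the gap between the branes are small, and they estimated particle production in a sudden approximation. For a single brane, the continuum above $3H/2$ and the states below it are treated in Refs.~\cite{gs,ls}. For a bulk with arbitrary background scalar fields, Frolov and Kofman \cite{fk} proved the graviton gap $m_1^2\ge\frac32H^2$. A massive graviton below $3H/2$ does occur in some thick-brane models \cite{thick}. Recently L\"ust and Masias \cite{lm} obtained $m_n^2=H^2(\frac94+n^2\pi^2/L^2)$ for an empty flat bulk, and conjectured that consistent compactifications always respect the Higuchi bound $m_1^2\ge2H^2$ \cite{higuchi}.

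For the first level, more can be read off from the mathematical literature. Energy conditions are curvature-dimension conditions with a negative effective dimension \cite{ddmt}. Here the null energy condition says that the weight $A^3dx$ satisfies $CD(3,-2)$. The Lichnerowicz inequality of Refs.~\cite{ohta,km} then gives $m_1^2\ge2H^2$, and Calderon \cite{calderon} found the optimal first eigenvalue at given diameter. The model weight $\cosh^{-3}x$, and a contraction method for comparing higher eigenvalues with those of a model, are found in the work of Milman \cite{milman}. We know of no earlier optimal bound for the higher levels at finite $L$, nor of an optimal condition on the tensions.

Our purpose is to supply these. Section 2 recalls the fine-tuned problem, and in Sect.~3 we use it to determine the spectrum in the geometry of Ref.~\cite{blr}. Section 4 contains the main result. Under the null energy condition, for even modes with $b=0$ and $M^2\ge0$, we find the least possible value of $m_n/H$ for each $n\ge1$ and each $L$, and the geometries that attain it. In particular,
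\begin{equation}
m_n^2>H^2\left[\frac94+\frac{(n-1)^2\pi^2}{L^2}\right],\qquad n\ge2 . \label{intro}
\end{equation}
We also show that $m_1>3H/2$ unless both $s_0$ and $s_R$ are below $-0.6522\dots$, and that this constant is optimal. In Sect.~5 we apply the results to particle production.

We use the standard theory of regular Sturm-Liouville problems \cite{ch}. The eigenvalues are real and simple, tend to infinity, obey the min-max principle and depend continuously on the data. The $j$th eigenfunction has $j-1$ interior zeros. We also need the following \emph{averaging rule}: if a continuous function $W$ is added to the potential, each eigenvalue moves by an average of $W$ with a weight that is positive almost everywhere. Indeed, the shift is $\int_0^1dt\int W\psi_t^2\,dx$, where $\psi_t$ is the normalized eigenfunction with $tW$ added.

\section{THE FINE-TUNED PROBLEM AS A REFERENCE}

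For $H=0$ and an empty bulk we have $A=e^{-\mu y}$, with $\mu=\sqrt{-\Lambda/6}$. Assume $M^2\ge-4\mu^2$ and put
\[
\nu=\sqrt{4+M^2/\mu^2},\quad\gamma=\nu^2-\tfrac14,\quad\theta=e^{-\mu R},\quad\zeta=e^{\mu(y-R)} .
\]
Then $\psi=A^{3/2}f$ satisfies
\begin{equation}
-\partial_\zeta^2\psi+\frac{\gamma}{\zeta^2}\,\psi=\epsilon\,\psi,\qquad\theta\le\zeta\le1,\qquad\epsilon=\frac{m^2}{\theta^2\mu^2}. \label{flat}
\end{equation}
Odd modes vanish at both ends. For even modes we allow two different boundary constants,
\begin{equation}
\zeta\partial_\zeta\psi=(b_0-\tfrac32)\psi\quad(\zeta=\theta),\qquad
\zeta\partial_\zeta\psi=(b_R-\tfrac32)\psi\quad(\zeta=1), \label{flatbc}
\end{equation}
the fine-tuned case being $b_0=b_R=b$. We denote the eigenvalues by $\epsilon_n(\theta,b_0,b_R)$.

The solutions are combinations of $\sqrt\zeta J_\nu(X\zeta)$ and $\sqrt\zeta Y_\nu(X\zeta)$, with $X^2=\epsilon$ \cite{gp}. Define $j^b(z)=(2-b)J_\nu(z)+z\,dJ_\nu/dz$, and define $y^b$ in the same way from $Y_\nu$. The nonzero even eigenvalues are given by the real or imaginary roots of
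\begin{equation}
j^{b_R}(X)\,y^{b_0}(\theta X)-j^{b_0}(\theta X)\,y^{b_R}(X)=0 . \label{det}
\end{equation}
For odd modes, $j$ and $y$ are replaced by $J_\nu$ and $Y_\nu$. We regard the $\epsilon_n$ as known.

\section{TWO BRANES IN EMPTY $AdS_5$, WHEN $\lambda_0>0$}

Now $A=(H/\mu)\sinh[\mu(y_H-y)]$, where $\sinh(\mu y_H)=\mu/H$ and $R<y_H$. With a suitable origin for $x$,
\begin{equation}
A=\frac{H}{\mu\sinh x},\qquad w=\coth x,\qquad\sinh x_i=\frac{\sqrt{\lambda_i}}{\mu}\quad(i=0,R), \label{ads}
\end{equation}
the branes being at $x_0<x_R$. Equation (\ref{schr}) becomes
\begin{equation}
-\psi''+\frac{\gamma}{\sinh^2x}\,\psi=\left(\frac{m^2}{\lambda_0}-\frac94\right)\psi , \label{pt}
\end{equation}
and even modes obey $\psi'(x_i)=r_i\psi(x_i)$, with $r_i=(b-\frac32\cosh x_i)/\sinh x_i$.

Choose the parameters of the reference problem as
\begin{equation}
\theta=x_0/x_R,\qquad b_i=\tfrac32+x_ir_i , \label{match}
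\end{equation}
and put $\zeta=x/x_R$. The boundary conditions then agree exactly with Eq.~(\ref{flatbc}). The potential in Eq.~(\ref{pt}) differs from $\gamma/x^2$ by $-\gamma\delta(x)$, where
\begin{equation}
\delta(x)=\frac1{x^2}-\frac1{\sinh^2x}=2\sum_{j=1}^\infty\frac{\pi^2j^2-x^2}{(\pi^2j^2+x^2)^2}. \label{delta}
\end{equation}
The series follows from $\sinh^{-2}x=\sum_{j\in\mathbb Z}(x-i\pi j)^{-2}$. (Comparison of Legendre and Bessel equations in this way is classical \cite{szego}.) We have $\delta(0)=1/3$ and, for all real $x$,
\begin{equation}
\left|\frac{d\delta}{d(x^2)}\right|=\left|2\sum_{j=1}^\infty\frac{x^2-3\pi^2j^2}{(\pi^2j^2+x^2)^3}\right|\le\sum_{j=1}^\infty\frac{6}{\pi^4j^4}=\frac1{15}. \label{lip}
\end{equation}
Let $\bar x^2=(x_0^2+x_R^2)/2$. Between the branes,
\[
|\delta(x)-\delta(\bar x)|\le\frac{x_R^2-x_0^2}{30}\le\frac{\sinh^2x_R-\sinh^2x_0}{30}=\frac{\lambda_R-\lambda_0}{30\mu^2}.
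\]
The averaging rule therefore gives
\begin{equation}
\left|\,m_n^2-\lambda_0\left[\frac{\epsilon_n(\theta,b_0,b_R)}{x_R^2}+\frac94-\gamma\,\delta(\bar x)\right]\right|
\le\frac{|\gamma|\,\lambda_0(\lambda_R-\lambda_0)}{30\mu^2}. \label{encl}
\end{equation}
\emph{This holds for both parities, every $n$, every $b$, every $\lambda_0>0$ and every $R<y_H$.} The right side does not depend on $n$ or $b$.

Let $\lambda_0\to0$ at fixed $\mu$ and $R$. Then $\theta\to e^{-\mu R}$, $b_i\to b$ and $\lambda_0/x_R^2\to\mu^2e^{-2\mu R}$, while the right side is $O(\lambda_0^2)$. Each level thus tends to its fine-tuned value.

As a second example, take odd modes and strong warping, $\lambda_0\to0$ at fixed $\lambda_R$. Then $\sqrt{\epsilon_n}$ tends to the $n$th positive zero $j_{\nu,n}$ of $J_\nu$. For fixed $n$ and small $\lambda_R/\mu^2$, the masses measured on the second brane are
\begin{equation}
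\frac{m_n^2}{A^2(R)}=\mu^2j_{\nu,n}^2+\frac{\lambda_R}{3}\left(j_{\nu,n}^2+7-\nu^2\right)+O(\lambda_R^2/\mu^2). \label{example}
\end{equation}

We can now locate the error in Ref.~\cite{blr}. The Legendre functions used there have argument $z=\coth x$ and order $\beta=\sqrt{9/4-m^2/\lambda_0}$. They were expanded for large $z$ at fixed $\beta$, which neglects terms of relative size $\beta^2/z^2$. For odd modes with $\gamma\ge0$, however, Eq.~(\ref{pt}) gives $-\beta^2\ge\pi^2/(x_R-x_0)^2$. On the second brane we then have $|\beta|/z>\pi\tanh x_R/x_R$, and this is close to $\pi$ when $z\gg1$. The expansion fails at every one of these eigenvalues.

\section{TWO BRANES, WHEN THE BULK CONTAINS MATTER}

We now allow any $\Lambda$ and any background matter, for instance stabilizing scalar fields with arbitrary potentials. We assume only the null energy condition in the bulk. For the null vector $\ell=A^{-1}\partial_t+\partial_y$, the Einstein equations give
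\[
\kappa^2T_{AB}\ell^A\ell^B=\frac{3}{A^2}\left(A_y^2-AA_{yy}-H^2\right).
\]
Since $w'=-AA_{yy}/H^2$, our assumption is
\begin{equation}
\rho\equiv w'+w^2-1\ge0 . \label{nec}
\end{equation}
In this section the branes are at $x=0$ and $x=L$, so that $w(0)=s_0$ and $w(L)=-s_R$. An empty bulk has $\rho=0$. The solutions $w=\coth(x-c)$, $w=\pm1$ and $w=\tanh(x-c)$ describe $AdS_5$, flat space and $dS_5$, respectively. Unless otherwise stated, we consider even modes with $b=0$.

Take first $M=0$. Following Ref.~\cite{fk}, we pass to the supersymmetric partner problem. Put $B=\partial_x+\frac32w$ and $B^\dagger=-\partial_x+\frac32w$. Equation (\ref{schr}) reads $B^\dagger B\psi=E\psi$, with $E=m^2/H^2$ and with $B\psi=0$ at both ends. The zero mode is $\psi=A^{3/2}$.

If $E>0$, then $\chi=B\psi$ is a Dirichlet eigenfunction of $BB^\dagger$. Conversely, every Dirichlet eigenvalue $E$ of $BB^\dagger$ is positive, since no nonzero solution of $B^\dagger\chi=0$ vanishes anywhere. The function $\psi=B^\dagger\chi$ then solves the original equation, and $B\psi=E\chi$ vanishes at the ends. Hence for $n\ge1$, $m_n^2/H^2$ is the $n$th Dirichlet eigenvalue of $BB^\dagger=-\partial_x^2+U$, where
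\begin{equation}
U=\frac94w^2+\frac32w'=\frac32+\frac34w^2+\frac32\rho . \label{U}
\end{equation}

The bound of Ref.~\cite{fk} comes from dropping the last two terms. We keep $w^2$ and use Eq.~(\ref{nec}) a second time, to show that $w$ can be small only near a single point. If $v'=1-v^2$, then
\begin{equation}
\left[(w-v)\exp\int_0^x(w+v)\,dx\right]'=\rho\,\exp\int_0^x(w+v)\,dx\ \ge0 . \label{riccati}
\end{equation}
Thus $w\ge v$ propagates to the right, and $w\le v$ propagates to the left. It follows that there is a real number $c$ such that, on $[0,L]$,
\begin{equation}
w\ge\tanh(x-c)\ \ \text{for }x\ge c,\qquad w\le\tanh(x-c)\ \ \text{for }x\le c . \label{key}
\end{equation}
To see this, take $v=\tanh(x-c)$. If $w$ has a zero, let $c$ be that zero. If $w>0$ throughout, choose $c<0$ with $\tanh(-c)\le w(0)$. If $w<0$ throughout, choose $c>L$ with $\tanh(L-c)\ge w(L)$.

Equation (\ref{key}) gives $w^2\ge\tanh^2(x-c)$. We obtain the pointwise inequality
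\begin{equation}
U\ge U_c+\frac32\rho,\qquad U_c(x)=\frac94-\frac{3}{4\cosh^2(x-c)} . \label{Uc}
\end{equation}
The potential $U_c$ is itself realized, by the slab $A=\cosh c/\cosh(x-c)$ of empty $dS_5$. This slab has $\Lambda=6H^2/\cosh^2c$, $s_0=-\tanh c$ and $s_R=-\tanh(L-c)$. (It solves the Einstein equations; we do not discuss its radion stability.)

Let $E_n(L,c)$ be the $n$th Dirichlet eigenvalue of $-\partial_x^2+U_c$ on $[0,L]$. The eigenfunctions are Legendre functions of $\tanh(x-c)$, of degree $1/2$ and order $\sqrt{9/4-E_n}$. Define
\begin{equation}
{\cal E}_n(L)=\min_cE_n(L,c). \label{En}
\end{equation}
The minimum exists, because $E_n(L,c)$ is continuous in $c$, is smaller than $9/4+n^2\pi^2/L^2$, and tends to that value as $c\to\pm\infty$.

We now apply the averaging rule to $U-U_c$, and then to the term $M^2A^2/H^2$ in Eq.~(\ref{schr}). This yields our main result. \emph{For every bulk obeying the null energy condition, every $M^2\ge0$ and every $n\ge1$,}
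\begin{equation}
m_n^2\ge H^2{\cal E}_n(L)+M^2\min_yA^2(y). \label{main}
\end{equation}
\emph{Equality holds if and only if $M=0$ and the bulk is a slab of empty $dS_5$ whose parameter $c$ minimizes $E_n(L,c)$.}

For the last statement, recall that the averaging weight is positive almost everywhere. Equality therefore forces $U=U_c$. This means $\rho=0$ and $|w|=\tanh|x-c|$, so that $w=\tanh(x-c)$ by Eq.~(\ref{key}). It also forces $M^2A^2$ to be constant, and hence $M=0$. The converse holds by construction.

Since $U_c>3/2$ except at one point, ${\cal E}_n(L)$ exceeds $\frac32+n^2\pi^2/L^2$ for every $n$ and $L$. The latter is the bound that the estimate $U\ge3/2$ of Ref.~\cite{fk} would give.

We next estimate ${\cal E}_n$ in elementary terms, by means of a second factorization. With $Q=\partial_x+\frac12\tanh(x-c)$,
\begin{equation}
Q^\dagger Q+2=-\partial_x^2+U_c,\qquad QQ^\dagger+2=-\partial_x^2+\frac94+\frac1{4\cosh^2(x-c)} . \label{Q}
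\end{equation}
Let $\chi_n$ be the eigenfunction belonging to $E_n(L,c)$, and put
\[
\phi=Q\chi_n=\cosh^{-1/2}(x-c)\left[\cosh^{1/2}(x-c)\,\chi_n\right]'.
\]
This function is not identically zero, so the first identity gives $E_n>2$.

Counting the end points, $\chi_n$ has $n+1$ zeros. By Rolle's theorem, $\phi$ has at least $n$ zeros in $(0,L)$. For $n\ge2$, two of them are separated by a distance $l<L/(n-1)$. Multiply $(QQ^\dagger+2)\phi=E_n\phi$ by $\phi$ and integrate between these two zeros. Since $\int\phi'^2\ge(\pi/l)^2\int\phi^2$ there, we find $E_n>9/4+\pi^2/l^2$.

For an upper bound let $L>5$ and $c=5/2$. Take $\chi=\cos(\pi\xi/5)$ for $|\xi|\le5/2$, where $\xi=x-c$, and $\chi=0$ elsewhere. Then $\chi^2\ge1-\pi^2\xi^2/25$ for all real $\xi$. The integrals of $\cosh^{-2}\xi$ and $\xi^2\cosh^{-2}\xi$ over the real line are $2$ and $\pi^2/6$, so
\[
\int\left[\chi'^2+(U_c-\tfrac94)\chi^2\right]dx\le\frac{\pi^2}{10}-\frac32+\frac{\pi^4}{200}<0 .
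\]
Apply the min-max principle to the space spanned by $\chi$ and the first $n-1$ Dirichlet sine functions of $[5,L]$, using $U_c<9/4$. Together with the lower bounds, this gives
\begin{equation}
2<{\cal E}_1(L)<\frac94, \label{E1}
\end{equation}
\begin{equation}
\frac94+\frac{(n-1)^2\pi^2}{L^2}<{\cal E}_n(L)\le\frac94+\frac{(n-1)^2\pi^2}{(L-5)^2},\qquad n\ge2 . \label{twosided}
\end{equation}
The lower bounds hold for all $L$, and the upper bounds for $L>5$. Moreover ${\cal E}_1\to2$ as $L\to\infty$, as is seen by cutting off the square integrable zero mode $\cosh^{-1/2}(x-L/2)$ of $Q$.

This proves Eq.~(\ref{intro}), and shows that neither $9/4$ nor $(n-1)^2\pi^2$ can be increased in it. In particular, \emph{at most one massive graviton has $m\le3H/2$}, and its mass lies strictly above the Higuchi bound.

We now ask which tensions allow this exceptional level. The equation $-\eta''+(U_c-\frac94)\eta=0$ has the solution $\eta(x)=P_{1/2}(\tanh(x-c))$, where
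\begin{equation}
P_{1/2}(z)={}_2F_1\left(-\tfrac12,\tfrac32;1;q\right)=\frac2\pi\left[2{\bf E}(q)-{\bf K}(q)\right],\qquad q=\frac{1-z}2 . \label{P}
\end{equation}
Here ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals with parameter $q$. All coefficients of the hypergeometric series except the first are negative, and the series diverges at $q=1$. Hence $P_{1/2}$ increases from $-\infty$ to $1$ on $(-1,1]$ and has a single zero, $z=-s_*$. The equation $2{\bf E}={\bf K}$ is familiar from Euler's figure-eight elastica. Its root is $q_*=0.82611\dots$, so that
\begin{equation}
s_*=2q_*-1=0.6522\dots\ . \label{sstar}
\end{equation}

Suppose that $s_0\ge-s_*$, and take $c$ as in Eq.~(\ref{key}). If $c>0$, that equation gives $-s_*\le w(0)\le\tanh(-c)$. If $c\le0$, then $\tanh(-c)\ge0$. In both cases $\eta(0)\ge0$ and $\eta>0$ on $(0,L]$. With $\chi_1$ chosen positive, integration by parts gives
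\[
\left[E_1(L,c)-\tfrac94\right]\int_0^L\chi_1\eta\,dx=\chi_1'(0)\eta(0)-\chi_1'(L)\eta(L)>0 .
\]
The reflection $w(x)\to-w(L-x)$ preserves Eq.~(\ref{nec}) and exchanges $s_0$ and $s_R$. Consequently, for $M^2\ge0$,
\begin{equation}
\max(s_0,s_R)\ge-s_*\quad\Longrightarrow\quad m_1>\tfrac32H . \label{threshold}
\end{equation}

To see that $s_*$ is optimal, choose any $s$ with $s_*<s<1$ and take the empty slab with $\tanh c=s$. Now $\eta(0)<0$. Let $\varphi$ solve the same equation as $\eta$, with $\varphi(0)=0$ and $\varphi'(0)=1$. The Wronskian gives $(\varphi/\eta)'=\eta(0)/\eta^2$, which tends to $\eta(0)<0$ as $x\to\infty$. Thus $\varphi$ eventually becomes negative, and has a first positive zero $L_1$. For $L>L_1$ we get $E_1(L,c)<E_1(L_1,c)=9/4$. If also $L>2c$, then $\max(s_0,s_R)=-s$. \emph{The constant in Eq.~(\ref{threshold}) cannot be improved.}

More can be said when one brane, say the first, has $s_0\ge0$. Let $v$ solve $v'=1-v^2$ with $v(0)=s_0$. By Eq.~(\ref{riccati}), $w\ge v\ge0$, so $U\ge\frac32+\frac34v^2$. Hence \emph{at given $H$, $L$ and $\tau_0\ge0$, the empty bulk minimizes all graviton masses at once}. For $s_0>1$ this empty bulk is the $AdS_5$ geometry of Ref.~\cite{blr}. For $s_0\ge1$ we have $v\ge1$, and therefore
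\begin{equation}
m_n^2\ge H^2\left(\frac94+\frac{n^2\pi^2}{L^2}\right)+M^2A^2(R),\qquad n\ge1,\quad M^2\ge0 . \label{floor}
\end{equation}
The spectrum found in Ref.~\cite{lm} for one background is thus a lower bound for this whole class.

Two extensions follow from the min-max principle. First, for odd modes, and for even modes with $b\ne0$, the $n$th eigenvalue is at least the even eigenvalue $m_{n-1}^2$ at $b=0$. In the odd case the space of trial functions is merely restricted. In the even case one of the two boundary terms in the quadratic form is nonnegative, and the other vanishes on a subspace of codimension one. All the lower bounds above therefore hold with the index shifted by one, though we do not claim that they remain optimal.

Second, let $L=\infty$, as for one brane with a horizon or for a thick brane, and let the graviton zero mode be normalizable. Suppose there are $j$ normalizable massive modes, with masses at most $m$. Restrict their span with the zero mode to a long finite interval. Its Rayleigh quotients are at most $m^2+o(1)$ as the length grows. Equations (\ref{E1}) and (\ref{twosided}) then give $m^2\ge2H^2$ for $j=1$, and $m^2\ge9H^2/4$ for $j=2$. So no such model obeying Eq.~(\ref{nec}) has two massive bound gravitons below $3H/2$.

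\section{PARTICLE PRODUCTION BOUNDED VIA THE BOGOLIUBOV TRANSFORMATION}

We adopt the model of Ref.~\cite{blr}. Each KK mode is a four-dimensional field of fixed mass $m>0$. The scale factor $a(t)$ equals $1$ for $t<0$ (state I), $e^{Ht}$ for $0<t<T$, and $\alpha=e^{HT}$ for $t>T$ (state II). The model omits the mixing of KK modes caused by a change of the warp factor, for which see Ref.~\cite{grs}. Within the model we make no approximation. The modes can be matched in terms of Hankel functions \cite{ambrus}, but a bound is obtained more easily from the first-order equations.

A mode of wave number $k$ obeys $\ddot\Phi+3(\dot a/a)\dot\Phi+\omega^2\Phi=0$, where $\omega^2=k^2/a^2+m^2$. Define
\[
u_\pm=\sqrt{\frac{a^3\omega}{2}}\left(\Phi\pm\frac{i\dot\Phi}{\omega}\right).
\]
These functions are continuous at $t=0$ and $t=T$. During the expansion they satisfy
\begin{equation}
\dot u_\pm=\mp i\omega u_\pm+g\,u_\mp,\qquad g=\frac12\frac{d}{dt}\ln(a^3\omega)=H\left(1+\frac{m^2}{2\omega^2}\right). \label{bog}
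\end{equation}
Vacuum I corresponds to $u_+(0)=1$, $u_-(0)=0$, and the occupation number in state II is $N=|u_-(T)|^2$.

In the sudden limit, $T\to0$ at fixed $\alpha$, the terms $\mp i\omega u_\pm$ drop out and
\begin{equation}
N=\sinh^2\int_0^Tg\,dt=\frac14\left(\frac{\alpha^3\omega_{II}}{\omega_I}+\frac{\omega_I}{\alpha^3\omega_{II}}-2\right). \label{sudden}
\end{equation}
The volume factor $\alpha^3$ is missing in Ref.~\cite{blr}. Expressions of this type have served as upper bounds since Parker \cite{parker}, but they grow without limit with $T$.

Assume now that $m>3H/2$. Since $\omega$ does not increase and $g\le3H/2$, the relation $\tanh d=g/\omega$ defines a positive, nondecreasing function $d(t)$. Put $S=|u_+|^2+|u_-|^2$ and $X+iY=2u_+^*u_-$. Equation (\ref{bog}) gives
\begin{equation}
\dot S=2gX,\quad\dot X=2gS-2\omega Y,\quad\dot Y=2\omega X,\qquad S^2-X^2-Y^2=1 . \label{SXY}
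\end{equation}
Introduce
\[
C=S\cosh d-Y\sinh d,\qquad D=Y\cosh d-S\sinh d .
\]
Then $C>0$ and $C^2-D^2=1+X^2$. We may therefore write $C=\cosh r$ with $r\ge0$, and $|D|\le\sinh r$.

From Eq.~(\ref{SXY}) we get $\dot C=-\dot d\,D$. Hence $\dot r\le\dot d$ wherever $r>0$. Initially $r=d$, so $r\le d$ throughout the expansion. It follows that
\[
S=C\cosh d+D\sinh d\le\cosh(r+d)\le\cosh2d .
\]
At $t=T$ we have $S=1+2N$. In terms of the final physical momentum $p=k/\alpha$, the result is
\begin{equation}
N\le\sinh^2d(T)\le\frac{9H^2}{4p^2+4m^2-9H^2}, \label{N}
\end{equation}
\emph{whatever the duration $T$.}

For $k=0$ the coefficients in Eq.~(\ref{bog}) are constant, and
\begin{equation}
N=\frac{9H^2}{4}\,\frac{\sin^2\sigma T}{\sigma^2},\qquad\sigma^2=m^2-\frac94H^2 . \label{k0}
\end{equation}
Thus for $m>3H/2$ the supremum of $N$ over $k$ and $T$ is exactly $9H^2/(4m^2-9H^2)$. For $m\le3H/2$, Eq.~(\ref{k0}) shows that it is infinite.

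By Eq.~(\ref{N}), the energy density of the particles with $p<K$ in one level obeys
\begin{equation}
\frac1{2\pi^2}\int_0^Kp^2\sqrt{p^2+m^2}\,N\,dp\le\frac{9H^2}{8\pi^2}\,K\left(m+\frac K2\right). \label{energy}
\end{equation}
A cutoff remains because $\dot a$ is discontinuous. The growth is, however, at most $H^2K^2$, whereas the sudden approximation gives $K^4$.

We finally insert the masses of Sect.~4, for even modes with $b=0$ and $M^2\ge0$. By Eqs.~(\ref{intro}) and (\ref{N}), in any bulk obeying the null energy condition,
\begin{equation}
N_n<\frac{9L^2}{4\pi^2(n-1)^2}\quad(n\ge2),\qquad\sum_{n\ge2}N_n<\frac38L^2, \label{tower}
\end{equation}
for every $k$ and $T$. When $s_0\ge1$, and in particular in the geometry of Ref.~\cite{blr}, Eq.~(\ref{floor}) gives $\sum_{n\ge1}N_n\le3L^2/8$. The only excited level that a long expansion can populate without limit is therefore $n=1$, and this requires both $s_0$ and $s_R$ to lie below $-s_*$.

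\end{document}
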